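\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\SAC}{\mathsf{SAC}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\BPL}{\mathsf{BPL}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Multiplicative-Error Approximation of $\#$SAC$^1$ Functions\\ by Semi-Unbounded Circuits}
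\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $\#\SAC^1$ function can be approximated with multiplicative error $1/\poly(n)$ by logspace-uniform $\SAC^1$ circuits that read $O(\log^3 n)$ random bits and never output a wrong value. Multiplicative approximation is hard for $\SAC^1$, so apart from the random bits this class is optimal. The best previous bound was logspace-uniform $\AC^1$, due to Cheng, Huang and Wu (2026).

We also prove two deterministic bounds, both for logspace-uniform circuits of polynomial size.
\begin{itemize}
\item The theorem of Cheng, Huang and Wu, namely error $2^{-\poly\log n}$ in $\AC^1$, still holds when the arithmetic circuit has division gates and products of polylogarithmic fan-in. For arithmetic depth $K$ and error $2^{-t}$, their Boolean depth $O(K+t)$ drops to $O(K+t/\log\log n)$. The dependence on $t$ is optimal for $t\le\log n$.
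\item For $\#\SAC^1$ functions, error $2^{-\poly\log n}$ is attainable in semi-unbounded depth $O(\log^{3/2}n\,\log\log n)$, down from $O(\log^2 n)$.
\end{itemize}
All three results apply to acceptance probabilities of probabilistic auxiliary pushdown machines. We do not know how to remove the random bits from the first result without a hardness assumption.
\end{abstract}

\section{Introduction}

Stockmeyer~\cite{Sto85} proved that a $\#\mathsf P$ function can be approximated with multiplicative error in randomized polynomial time with an $\mathsf{NP}$ oracle. Given randomness, approximating such a count thus reduces to deciding whether counts are zero. We study the same question for circuits of logarithmic depth.

A Boolean circuit is \emph{semi-unbounded} if it has unbounded $\mathsf{OR}$ gates, binary $\mathsf{AND}$ gates, and negations at the inputs only. Polynomial size and depth $O(\log n)$ give the class $\SAC^1$. Venkateswaran~\cite{Ven91} showed that its logspace-uniform version is $\LogCFL$, the class accepted by nondeterministic polynomial-time logspace machines with an auxiliary stack ($\mathsf{AuxPDM}$s). Vinay~\cite{Vin91} showed that the accepting paths of these machines are counted by the following arithmetic model.

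\begin{definition}[Subtraction-Free Circuits and $\#\SAC^1$]
A \emph{subtraction-free circuit of product fan-in $f\ge2$} takes Boolean literals and the constants $0,1$ as inputs. Its gates are sums of any fan-in, products of fan-in at most $f$, and quotients, with the convention $a/0=0$. It is \emph{positive semi-unbounded} if $f=2$ and there are no quotients. The class $\Ls\text{-}\#\SAC^1$ consists of the functions computed by logspace-uniform positive semi-unbounded circuits of polynomial size and depth $O(\log n)$.
\end{definition}

A \emph{$t$-approximation} of $F\ge0$ is a floating-point number $\widetilde F$ with $t+2$ significand bits such that
\[
(1-2^{-t})F\le\widetilde F\le F .
\]
Any such number reveals whether $F=0$. Approximating $\#\SAC^1$ is therefore hard for $\LogCFL$.

Exact evaluation is in $\mathsf{TC}^1$~\cite{AJMV98}. Cheng and Wang~\cite{CW24} proved $\BPL\subseteq\Ls\text{-}\AC^1$. Building on this, Cheng, Huang and Wu~\cite[Theorems 1.4 and 1.5]{CHW26a} computed $t$-approximations of positive semi-unbounded circuits of depth $K$ by uniform $\AC$ circuits of depth
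\begin{equation}\label{eq:old}
O(K+t)\qquad\text{and}\qquad O\Big(K+\frac{\log n}{\log\log n}\log\Big(2+\frac tK\Big)\Big).
\end{equation}
For $\#\SAC^1$ and polylogarithmic $t$ this gives $\AC^1$, which to our knowledge is the best bound so far. Their circuits evaluate sums through approximate majority, and so use unbounded $\mathsf{AND}$ gates throughout. Replacing those gates by trees gives semi-unbounded depth $O(\log^2n)$, which exact evaluation already achieves.

\subsection{Our Results}

We write $\lambda=\lceil\log\log n\rceil$. The parameters $K,t,f$ are always positive logspace-computable integer functions of $n$.

\paragraph{Approximation in $\SAC^1$.}
Our first theorem shows that, given a few random bits, unbounded $\mathsf{AND}$ gates are unnecessary.

\begin{theorem}[Zero-Error Approximation in $\SAC^1$]\label{thm:sac}
Let $F\in\Ls\text{-}\#\SAC^1$ and $t=O(\log n)$. There is an $\Ls$-uniform $\SAC^1$ family that, given $x\in\{0,1\}^n$ and a seed $\sigma$ of $O(\log^3n)$ bits, outputs either a $t$-approximation of $F(x)$ or the symbol $\bot$. For every $x$, it outputs $\bot$ on at most a $1/n$ fraction of the seeds.
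\end{theorem}

\begin{corollary}\label{cor:derand}
For such $F$ and $t$, a $t$-approximation of $F(x)$ can be computed
\begin{enumerate}
\item by nonuniform $\SAC^1$ circuits;
\item by $\Ls$-uniform $\SAC^1$ circuits, provided that some language in $\mathsf{DSPACE}(O(n))$ needs circuits of size $2^{\Omega(n)}$ at all large lengths;
\item unconditionally, by a nondeterministic machine using polynomial time and $O(\log^3n)$ space simultaneously. The machine has an accepting path on every input, and every accepting path outputs a $t$-approximation.
\end{enumerate}
\end{corollary}

\paragraph{Smaller $\AC$ depth for a larger class of circuits.}
The second theorem is deterministic and implies both bounds in~\eqref{eq:old}.

\begin{theorem}[Approximation of Subtraction-Free Circuits]\label{thm:ac}
Let $K,t\le\poly(n)$ and $f\le\poly\log n$. Let $F$ be computed by $\Ls$-uniform polynomial-size subtraction-free circuits of depth $K$ and product fan-in $f$. Then a $t$-approximation of $F(x)$ is computed by $\Ls$-uniform polynomial-size $\AC$ circuits of depth
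\[
O\Big(K+\frac{\min\{t,\log n\}}{\lambda}\,\log\Big(2+\frac{t}{K\lambda+\log n}\Big)\Big).
\]
In particular, the depth is $O(K+t/\lambda)$, and $K=O(\log n)$ with $t=\poly\log n$ gives $\Ls\text{-}\AC^1$.
\end{theorem}

At depth $\log n$ these circuits can have degree $n^{\Theta(\log\log n)}$ even without quotients. Expanding their products and applying~\eqref{eq:old} would give only depth $O(\log n\log\log n)$. Proposition~\ref{prop:lower} shows that the term $t/\lambda$ for $t\le\log n$, and the restriction on $f$, cannot be improved.

\paragraph{Deterministic semi-unbounded circuits.}

\begin{theorem}[Uniform Semi-Unbounded Approximation]\label{thm:uniform}
Let $F\in\Ls\text{-}\#\SAC^1$ and $t\le\poly\log n$. A $t$-approximation of $F(x)$ is computed by $\Ls$-uniform polynomial-size semi-unbounded circuits of depth $O(\lambda\log^{3/2}n)$.
\end{theorem}

\paragraph{What remains open.}
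We do not prove an unconditional deterministic uniform $\SAC^1$ bound. Theorem~\ref{thm:uniform} is partial progress toward it, and its class is not known to lie inside $\AC^1$. The precision we reach in $\AC^1$ is $2^{-\poly\log n}$, as in~\cite{CHW26a}.

\paragraph{About $\Ls=\BPL$.}
The OpenAI preprint~\cite{OAI26} approximates acceptance probabilities of logspace machines in logspace, with \emph{additive} error $1/\poly(n)$. Cheng, Huang and Wu~\cite{CHW26b} have since shown that read-$k$ $\BPL$ equals $\BPL$. Neither result covers multiplicative error or a stack, and we use neither.

\subsection{Technical Overview}

\paragraph{Replacing sums by maxima.}
If the $E_i$ are independent standard exponentials, then $\max_i w_i/E_i$ is distributed as $(\sum_iw_i)/E_1$. This identity underlies Cohen's size estimation~\cite{Coh97} and perturb-and-MAP estimates of partition functions~\cite{HJ12}. A maximum is an unbounded $\mathsf{OR}$. However, obtaining an accurate value requires averaging many samples, and doing so at every layer is too expensive.

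We therefore never compute these averages inside the circuit. A gate is represented by a \emph{population} of numbers whose mean is close to its value. A sum of products of means is itself a sum over pairs of population members, so the next population can be drawn directly from those pairs. The variable $1/E_1$ has infinite mean, but the minimum of three copies has finite variance. Each layer then needs only maxima, binary products and ternary minima. On logarithms written in unary, these operations have constant semi-unbounded depth. The use of freshly rewired populations is in the spirit of Valiant's majority formula~\cite{Val84}.

\paragraph{Summing corrections as they arrive.}
For Theorem~\ref{thm:ac}, we write each value as a telescoping sum of increasingly accurate approximations. Early terms are available for a long time and can be summed accurately. Late terms are small and can be summed crudely. This follows on-line arithmetic~\cite{TE77}, multilevel Monte Carlo~\cite{Gil08}, and the mixed precision of~\cite{BCG20,CW24,CHW26a}. It avoids the products of Jacobians used in the first stage of~\cite{CHW26a}. For higher precision we refine the values together with an inverse Jacobian. That idea is due to Ulm~\cite{Ulm67}, and was applied to this problem in~\cite[Section~6]{CHW26a}. We replace the positivity argument there by norm estimates, which also handle quotients.

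\paragraph{Reusing one seed.}
For Theorem~\ref{thm:uniform}, we estimate sums by a monotone order statistic. By monotonicity, a seed only has to work for the \emph{exact} gate values, so one short seed serves many layers. As in Saks and Zhou~\cite{SZ99}, we balance costs with blocks of $\sqrt{\log n}$ layers.

\section{Preliminaries}

\paragraph{Some notations.}
We assume that $n$ is large, and $\log$ has base two. The norm $\|\cdot\|$ is the maximum norm on vectors and the maximum absolute row sum on matrices. We say that $a$ has \emph{relative error} $\delta$ for $b$ if $|a-b|\le\delta b$. Put $\dist(a,b)=|\log(a/b)|$, where $\dist(0,0)=0$ and zero is at infinite distance from every positive number. For vectors, $\dist$ is the maximum over the coordinates. For $\delta\le1/2$, distance $\delta$ implies relative error $\delta$, and relative error $\delta$ implies distance $2\delta$. All Boolean circuits below are $\Ls$-uniform and of polynomial size unless stated otherwise.

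\subsection{Boolean Circuits and Uniformity}

A semi-unbounded circuit is \emph{two-rail} if it outputs the negation of every output bit as well. Two-rail circuits compose, and their depths add. A bounded fan-in circuit can be made two-rail at the same depth.

\begin{fact}[\cite{BCDRT89,Ven91}]\label{fact:rail}
$\Ls$-uniform $\SAC^1$ contains $\Ls$ and is closed under complement. Hence every $\SAC^1$ family, and every logspace-computable function, has two-rail $\SAC^1$ circuits.
\end{fact}

\begin{fact}[\cite{CSV84}]\label{fact:csv}
A bounded fan-in circuit of depth $D$ has an equivalent $\AC$ circuit of depth $O(1+D/\lambda)$.
\end{fact}

\subsection{Layered Arithmetic Circuits}

Let $G$ have depth $K$ and at most $N=\poly(n)$ gates and wires, including gates for $0$ and $1$. As in~\cite{CHW26a}, we copy every gate into each of the layers $0,\dots,K$. In layer $0$ the inputs carry their values and all other gates are $0$. In a later layer, an input gate is a sum of fan-in one that repeats its previous copy, and every other gate applies its operation to the previous layer. The layer vectors satisfy $X_k=\Phi(X_{k-1})$ for a single map $\Phi$, and $F(x)$ is a coordinate of $X_K$. Checking each gate type gives
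\begin{equation}\label{eq:lip}
\dist(\Phi(u),\Phi(u'))\le f\cdot\dist(u,u').
\end{equation}
Nonzero values satisfy $|\log X_{k,v}|\le f^K\log N$.

If $G$ is positive semi-unbounded, we can multiply by the gate $1$ and pad with the gate $0$ to write every gate in the \emph{quadratic form}
\begin{equation}\label{eq:quad}
X_{k,v}=\sum_{e=1}^N X_{k-1,a(v,e)}\,X_{k-1,b(v,e)},
\end{equation}
where $a$ and $b$ are logspace computable. We also write $\Phi$ for this map, which satisfies~\eqref{eq:lip} with $f=2$.

\subsection{Floating-Point Arithmetic}

A floating-point number has a binary significand and a binary exponent, both of polynomial length, and a zero flag. It is \emph{short} if its significand has polylogarithmic length.

\begin{fact}\label{fact:arith}
Sums, products and quotients of polynomially many floating-point numbers can be computed to polynomially many bits in bounded fan-in depth $O(\log n)$. For polylogarithmically many short operands and polylogarithmically many bits of accuracy, constant $\AC$ depth suffices. For signed sums, accuracy is measured against the largest operand.
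\end{fact}

Indeed, iterated sums, iterated products and quotients of integers have logarithmic depth~\cite{HAB02}. For short operands this depth is $O(\lambda)$, so Fact~\ref{fact:csv} applies. Exponents are handled by a carry-save tree followed by additions and comparisons, which are in $\AC^0$.

\begin{lemma}[{\cite[Lemma 2.8]{CHW26a}, based on \cite[Theorem 14]{CW24}}]\label{lem:sum}
For $q\le\poly(n)$, the sum of polynomially many nonnegative floating-point numbers can be computed with relative error $2^{-q}$, using $q+6$ significand bits, in $\AC$ depth $O(1+\min\{q,\log n\}/\lambda)$.
\end{lemma}

It suffices to produce a number $y$ with $\dist(y,F)\le2^{-t-3}$. Rounding $(1-2^{-t-3})y$ down to $t+2$ bits then gives a $t$-approximation, in constant $\AC$ depth or logarithmic bounded fan-in depth.

\subsection{Pseudorandomness}

A \emph{rectangle} in $\Sigma^\ell$ is a product of subsets of $\Sigma$. A distribution \emph{$\beta$-fools} rectangles if it gives each rectangle its uniform probability up to $\pm\beta$.

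\begin{fact}[\cite{Nis92}]\label{fact:nisan}
If $|\Sigma|$ is a power of two and $\ell,|\Sigma|,1/\beta\le\poly(n)$, then a generator with seed length $O(\log^2n)$ $\beta$-fools rectangles in $\Sigma^\ell$. It is computable in space $O(\log n)$ given read-only access to the seed.
\end{fact}

\begin{fact}[Averaging sampler; see \cite{CL20}]\label{fact:sampler}
If $m=O(\log n)$ and $1/\alpha,1/\beta\le\poly(n)$, then a logspace-computable map takes a seed of $O(\log n)$ bits to $D=\poly(\log(1/\beta)/\alpha)$ points of $\{0,1\}^m$ with the following property. For each $\varphi:\{0,1\}^m\to[0,1]$, with probability at least $1-\beta$ the average of $\varphi$ over these points is within $\alpha$ of $\E\varphi$.
\end{fact}

\section{Multiplicative Approximation in $\SAC^1$}\label{sec:sac}

In this section we prove Theorem~\ref{thm:sac} and Corollary~\ref{cor:derand}.

\subsection{Resampling a Sum}

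Let $d,M\ge2$, and let $Q\ge6dM^2$ be a power of two. Put
\[
\kappa=3\ln(4/3),\qquad \xi(0)=0,\qquad \xi(\rho)=\frac1{\ln(Q/\rho)}\quad(1\le\rho<Q).
\]
For $w\in\mathbb R_{\ge0}^d$ and an array $\rho\in\{0,\dots,Q-1\}^{M\times3\times d}$, define
\[
Z_j=\min_{r\in[3]}\ \max_{\iota\in[d]}\ w_\iota\,\xi(\rho_{j,r,\iota}),\qquad \bar Z=\frac1M\sum_{j=1}^MZ_j .
\]

\begin{lemma}\label{lem:resample}
Suppose the distribution of $\rho$ $\beta$-fools rectangles, where $\beta=1/(80MQ^2)$. Then for every $w$ with sum $S$ and every $\eps>0$,
\[
\Pr\big[\,|\bar Z/\kappa-S|>\eps S\,\big]\le\frac7{M\eps^2}.
\]
\end{lemma}

\begin{proof}
The case $S=0$ is trivial, so by scaling we may take $S=1$.

\smallskip\noindent\textit{(1) Continuous multipliers.}
Take independent uniform $U\in(0,1)$, one for each array position. Define $Z^*_j$ like $Z_j$, but with multipliers $\xi^*=1/\ln(1/U)$. Since $\Pr[\xi^*\le\theta]=e^{-1/\theta}$, each maximum is at most $\theta$ with probability $\prod_\iota e^{-w_\iota/\theta}=e^{-1/\theta}$. Hence
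\[
\Pr[Z_j^*>\theta]=(1-e^{-1/\theta})^3\le\min\{1,\theta^{-3}\}.
\]
It follows that $\E(Z_j^*)^2\le\int_0^12\theta\,d\theta+\int_1^\infty2\theta^{-2}\,d\theta=3$. Substituting $s=1/\theta$, integrating by parts, and using Frullani's integral gives
\[
\E Z_j^*=\int_0^\infty\frac{(1-e^{-s})^3}{s^2}\,ds=3\int_0^\infty\frac{e^{-s}-2e^{-2s}+e^{-3s}}{s}\,ds=\kappa .
\]

\smallskip\noindent\textit{(2) Uniform arrays.}
Set $\rho=\lfloor QU\rfloor$ at each position. Then $\xi(\rho)\le\xi^*$, so $Z_j\le Z_j^*$. For a fixed $\theta$, the comparisons $w_\iota\xi(\rho)>\theta$ and $w_\iota\xi^*>\theta$ disagree with probability at most $1/Q$. Thus $\Pr[Z_j>\theta]\ge\Pr[Z_j^*>\theta]-3d/Q$, and
\[
0\le\kappa-\E Z_j\le\frac{3dM}Q+\int_M^\infty\theta^{-3}\,d\theta\le\frac1M .
\]
The $Z_j$ are independent, so $\E(\bar Z-\kappa)^2\le3/M+1/M^2\le4/M$.

\smallskip\noindent\textit{(3) Pseudorandom arrays.}
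The event that one of the maxima is at most $\theta$ is a rectangle, and intersections of rectangles are rectangles. So the indicator of $Z_j>\theta$ is a signed sum of $8$ rectangle indicators. Likewise, the indicator of $\{Z_j>\theta,\ Z_{j'}>\theta'\}$ is a signed sum of $64$. We have $0\le Z_j\le Q$. Integrating over $\theta,\theta'\in[0,Q]$ shows that $\E Z_j$ differs from its uniform value by at most $8\beta Q$, and $\E Z_jZ_{j'}$ by at most $64\beta Q^2$. Therefore
\[
\E(\bar Z-\kappa)^2\le4/M+80\beta Q^2=5/M .
\]
Markov's inequality and $5/\kappa^2<7$ finish the proof.
\end{proof}

\subsection{Populations and Error Analysis}

\paragraph{Construction.}
Write the circuit in the form~\eqref{eq:quad}, with $K=O(\log n)$. Put $\eps=2^{-(K+t+7)}$. Let $M$ be the least power of two with $M\ge7KNn/\eps^2$, let $d=NM^2$, and let $Q$ be the least power of two with $Q\ge6dM^2$. All of $1/\eps,M,d,Q$ are polynomially bounded. We identify $[d]$ with the triples $(e,i,i')\in[N]\times[M]\times[M]$.

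The seed $\sigma$ consists of $K$ independent seeds for Fact~\ref{fact:nisan}, so it has $O(\log^3n)$ bits. These seeds generate arrays $\rho^{(1)},\dots,\rho^{(K)}$ that satisfy the hypothesis of Lemma~\ref{lem:resample}.

For $\rho\ge1$, fix an integer $g(\rho)$ with
\[
\Big|\eps\,g(\rho)-\log\frac{\xi(\rho)}{\kappa M^2}\Big|\le\eps,
\]
and put $g(0)=-\infty$. Such a $g$ is logspace computable, since it needs only $O(\log n)$ bits of a few logarithms. Its finite values are bounded in absolute value by some $\Lambda=\poly(n)$.

For each gate $v$ and $j\in[M]$, let $p_{0,v}(j)=0$ if $X_{0,v}=1$, and $p_{0,v}(j)=-\infty$ otherwise. For $k\ge1$, let
\begin{equation}\label{eq:tropical}
p_{k,v}(j)=\min_{r\in[3]}\ \max_{(e,i,i')}\Big(p_{k-1,a(v,e)}(i)+p_{k-1,b(v,e)}(i')+g\big(\rho^{(k)}_{j,r,(e,i,i')}\big)\Big).
\end{equation}
The population of gate $v$ in layer $k$ consists of the numbers $P_{k,v}(j)=2^{\eps p_{k,v}(j)}$. Let $\mu_{k,v}$ be their mean, so that $\mu_0=X_0$.

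\paragraph{Correctness.}

\begin{lemma}\label{lem:population}
With probability at least $1-1/n$, we have $\dist(\mu_k,\Phi(\mu_{k-1}))\le3\eps$ for every $1\le k\le K$.
\end{lemma}

\begin{proof}
Fix $k$ and $v$, and condition on the first $k-1$ seeds. This fixes the vector
\[
w_{(e,i,i')}=P_{k-1,a(v,e)}(i)\,P_{k-1,b(v,e)}(i')/M^2 ,
\]
whose sum is $S=\Phi(\mu_{k-1})_v$. Form $Z_j$ from $w$ and $\rho^{(k)}$. By~\eqref{eq:tropical} and the choice of $g$, we have $\dist(P_{k,v}(j),Z_j/\kappa)\le\eps$ for each $j$. Hence $\dist(\mu_{k,v},\bar Z/\kappa)\le\eps$. By Lemma~\ref{lem:resample}, $\dist(\bar Z/\kappa,S)\le2\eps$ except with probability $7/(M\eps^2)\le1/(KNn)$. A union bound over $k$ and $v$ completes the proof.
\end{proof}

\subsection{Depth, Size, and Uniformity}

\begin{proof}[Proof of Theorem~\ref{thm:sac}]
The circuit has three stages.

\smallskip\noindent\textit{(1) Expanding the seed.}
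For every array position and every integer $\theta$ in the polynomial range used below, compute the bit $[g(\rho^{(k)}_{j,r,\iota})\ge\theta]$. This is a logspace function of $\sigma$, so it is in $\SAC^1$.

\smallskip\noindent\textit{(2) Computing the populations.}
By induction, every finite $p_{k,v}(j)$ lies in the polynomial-size set $I_k$ of integers of absolute value at most $(2^k-1)\Lambda$. For $\theta\in I_k$, we introduce a gate $T_{k,v,j,\theta}$ computing $[p_{k,v}(j)\ge\theta]$. In layer $0$ this gate is a literal or a constant. For $k\ge1$, equation~\eqref{eq:tropical} gives
\[
T_{k,v,j,\theta}=\bigwedge_{r=1}^3\ \bigvee_{\substack{\iota=(e,i,i')\\ \theta_1,\theta_2\in I_{k-1}}}
\Big(T_{k-1,a(v,e),i,\theta_1}\wedge T_{k-1,b(v,e),i',\theta_2}\wedge\big[g(\rho^{(k)}_{j,r,\iota})\ge\theta-\theta_1-\theta_2\big]\Big).
\]
Every $\mathsf{AND}$ here has fan-in three, so a layer has constant semi-unbounded depth and polynomial size. The wiring is computable in logspace from the indices. The first two stages thus form an $\SAC^1$ circuit, which Fact~\ref{fact:rail} makes two-rail.

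\smallskip\noindent\textit{(3) Averaging and checking.}
From the bits $T$, compute dyadic vectors $y_k$ with $y_0=X_0$ and $\dist(y_k,\mu_k)\le\eps$. Then test exactly whether
\begin{equation}\label{eq:test}
|y_{k,v}-\Phi(y_{k-1})_v|\le6\eps\,\Phi(y_{k-1})_v\qquad\text{for all }k\ge1\text{ and all }v.
\end{equation}
If the test fails, output $\bot$. Otherwise, convert the output coordinate of $y_K$ into a $t$-approximation. All numbers have polynomially many bits, so this stage is logspace computable, and hence in $\SAC^1$.

\smallskip
Suppose that~\eqref{eq:test} holds. Then $\dist(y_k,\Phi(y_{k-1}))\le12\eps$, and~\eqref{eq:lip} gives
\[
\dist(y_k,X_k)\le2\dist(y_{k-1},X_{k-1})+12\eps .
\]
Thus $\dist(y_k,X_k)\le12\cdot2^K\eps\le2^{-t-3}$ for all $k$, whatever the seed. Finally, in the event of Lemma~\ref{lem:population} we have $\dist(y_k,\Phi(y_{k-1}))\le\eps+3\eps+2\eps$, so the test passes.
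\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:derand}]
Given a polynomial list of seeds, an $\SAC^1$ circuit can run them all and return the first output other than $\bot$.

For item 1, a random list of $n+1$ seeds fails on a given $x$ with probability less than $2^{-n}$. So some list works for all $x$.

For item 2, Klivans and van Melkebeek~\cite{KvM02} showed that the assumption yields a logspace-computable generator with $O(\log n)$-bit seeds that fools circuits of any fixed polynomial size with error $1/4$. We use the list of its outputs.

For item 3, guess and store $\sigma$. Guess each output bit, and verify the corresponding rail by a depth-first search that follows one input of each $\mathsf{OR}$ and both inputs of each $\mathsf{AND}$. The search visits $2^{O(\log n)}$ gates and stores $O(\log n)$ gate names at a time. Reject if the output is $\bot$.
\end{proof}

\section{Approximation of Subtraction-Free Circuits in $\AC$}\label{sec:online}

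From now on, layer $0$ may hold arbitrary nonnegative floating-point numbers.

\begin{lemma}\label{lem:online}
If $K,t,f\le\poly\log n$, then all gate values of a layered subtraction-free circuit can be computed with relative error $2^{-t}$ in $\AC$ depth $O(K+t/\lambda)$.
\end{lemma}

\begin{proof}
Let $B$ be the least power of two with $B\ge4(f+K+t+\log n)$, so that $\log B=\Theta(\lambda)$. Put $\delta_j=B^{-j}$ and $j^*=\lceil t/\log B\rceil$. For $1\le j\le j^*+K-k$, we compute a short number $b_{k,v}(j)$ with relative error $\delta_j$ for $X_{k,v}$. In layer $0$ we truncate the inputs. For a gate $v$ in layer $k\ge1$, write $X=X_{k,v}$, and write $X_u$ and $b_u(i)$ for the quantities of layer $k-1$.

\smallskip\noindent\textit{(1) Products and quotients.}
Apply the operation to the numbers $b_u(j+1)$, with rounding error $\delta_{j+1}$. The relative error is at most $2(f+1)\delta_{j+1}\le\delta_j$. The depth is constant by Fact~\ref{fact:arith}.

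\smallskip\noindent\textit{(2) Sums.}
Put $b_u(0)=0$. For $1\le i\le j+1$, compute $\Delta_u(i)=b_u(i)-b_u(i-1)$. Either the second term is zero, or the two terms are within a factor of four of each other. So this difference is short and can be computed exactly. Moreover, $|\Delta_u(i)|\le2\delta_{i-1}X_u$.

Let $A_i^+$ and $A_i^-$ be the sums of the positive and negative parts of $\Delta_u(i)$ over the inputs $u$ of $v$. Then
\[
A_i^++A_i^-\le2\delta_{i-1}X,\qquad \sum_{i=1}^{j+1}(A_i^+-A_i^-)=\sum_ub_u(j+1).
\]
The right side of the second equation is within $\delta_{j+1}X$ of $X$.

Use Lemma~\ref{lem:sum} to compute $A_i^\pm$ with relative error $B^{-(j+3-i)}$, in depth $O(j+3-i)$. The absolute error for each $i$ is at most $2\delta_{j+2}X$. Since $2(j+1)\le B$, these errors total at most $\delta_{j+1}X$.

The $2(j+1)$ results are short, and each is at most $4X$. By Fact~\ref{fact:arith}, their signed sum can be computed within $\delta_{j+1}X$ in constant depth. Call the result $b_{k,v}(j)$. Its total error is at most $3\delta_{j+1}X\le\delta_jX$.

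\smallskip\noindent\textit{(3) Depth and size.}
For a suitable constant $c$, every path from $b_u(i)$ to $b_{k,v}(j)$ in the construction above has length at most $c(j+3-i)$. We claim that $b_{k,v}(j)$ has depth at most $c(3k+j)$. This holds for $k=0$, and the inductive step is the identity
\[
c\big(3(k-1)+i\big)+c(j+3-i)=c(3k+j).
\]
Taking $j=j^*$ gives depth $O(K+t/\lambda)$. There is one uniform polynomial-size subcircuit for each triple $(k,v,j)$, so the whole circuit is uniform and of polynomial size.
\end{proof}

\section{High-Precision Approximation via Error Reduction}\label{sec:refine}

Consider a layered subtraction-free circuit with $K\le\poly(n)$ and $f\le\poly\log n$. Here $v$ ranges over the gates of all layers. For an integer $1\le s\le\poly(n)$, put
\[
H=(4f)^{K+2},\qquad\delta=2^{-s}H^{-10}.
\]
Suppose we are given $y_v$ with relative error $\delta$ for $X_v$, for every $v$.

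\subsection{The Normalized System}

We define a map $\Psi$ coordinatewise.
\begin{itemize}
\item If $y_v=0$, or equivalently $X_v=0$, let $\Psi_v=1$.
\item If $v$ is a nonzero gate of layer $0$, let $\Psi_v=X_v/y_v$.
\item Otherwise, let $\Psi_v(z)$ be the operation of $v$ applied to the numbers $y_uz_u$, divided by $y_v$.
\end{itemize}
Let $z^*_v=X_v/y_v$, with $z_v^*=1$ at zero gates. Then $\Psi(z^*)=z^*$ and $\|z^*-\mathbf1\|\le2\delta$.

A nonconstant $\Psi_v$ has one of the forms $\sum_ua_uz_u$, $a\prod_uz_u$, or $az_u/z_{u'}$. Its coefficients are nonnegative and sum to $\Psi_v(\mathbf1)\le2$. On the box $\|z-\mathbf1\|\le1/(4f)$, direct differentiation shows that the absolute first partial derivatives of $\Psi_v$ sum to at most $3f$. Its absolute second partial derivatives sum to at most $4f^2$.

Put $A(z)=I-D\Psi(z)$. The circuit is layered, so $D\Psi(z)^{K+1}=0$. On the box we therefore have
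\begin{equation}\label{eq:H}
\|A(z)\|\le H,\qquad\|A(z)^{-1}\|\le H,\qquad\|A(z)-A(z')\|\le H\|z-z'\| .
\end{equation}

\begin{lemma}\label{lem:inverse}
Given $y$, a matrix $R$ with $\|R-A(\mathbf1)^{-1}\|\le\delta$ can be computed in bounded fan-in depth $O(\log n\cdot\log(K+2))$. If $K,s\le\poly\log n$, it can also be computed in $\AC$ depth $O(K+(s+\log n)/\lambda)$.
\end{lemma}

\begin{proof}
In depth $O(\log n)$, compute a fixed-point matrix $J$ with the layered shape of $D\Psi$ and with $\|J-D\Psi(\mathbf1)\|\le\delta/(2H^2)$. Then $\|J\|\le4f$, so $\|(I-J)^{-1}\|\le H$. Consequently $(I-J)^{-1}$ is within $\delta/2$ of $A(\mathbf1)^{-1}$. Since $J^{K+1}=0$,
\[
(I-J)^{-1}=\prod_{r=0}^{\lfloor\log K\rfloor}\big(I+J^{2^r}\big).
\]
Exact evaluation takes $O(\log(K+2))$ rounds of matrix products on numbers of polynomial length. This proves the first claim.

For the second claim, split $J=J^+-J^-$ into its positive and negative parts. Apply the same product formula to the nonnegative matrix
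\[
\widehat J=\begin{pmatrix}J^+&J^-\\J^-&J^+\end{pmatrix},
\]
which also satisfies $\widehat J^{K+1}=0$ and $\|\widehat J\|\le4f$. This gives a positive circuit of depth $O(\log(K+2))$ for $(I-\widehat J)^{-1}$. That matrix has norm at most $H$, and the difference of its two upper blocks is $(I-J)^{-1}$.

Evaluate the circuit by Lemma~\ref{lem:online} with relative error $\delta/(4H)$, and subtract the two blocks with a further error of at most $\delta/4$ in norm. Since $\log(H/\delta)=O(s+K\lambda)$, this takes depth $O(K+s/\lambda)$. Computing $J$ adds $O(\log n/\lambda)$ by Fact~\ref{fact:csv}.
\end{proof}

\subsection{Simultaneous Refinement}

\begin{lemma}\label{lem:refine}
Given the inputs, $y$ and $R$, and for any $t\le\poly(n)$, all gate values can be computed with relative error $2^{-t}$ in bounded fan-in depth $O(\log n\cdot\log(2+t/s))$.
\end{lemma}

\begin{proof}
Write $A_*=A(z^*)$, $\Gamma=A_*^{-1}$ and $\eta_q=H^{-6}2^{-s2^q}$. We maintain a pair $(z,R)$ such that, after $q$ rounds,
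\[
\|z-z^*\|\le\eta_q,\qquad\|R-\Gamma\|\le\eta_q .
\]
This keeps $z$ in the box and gives $\|R\|\le2H$. We start with $z=\mathbf1$. By~\eqref{eq:H}, both initial errors are at most $\delta+2H^3\delta\le\eta_0$.

Let $\eta=\eta_q$. One round computes
\[
z'=z+R\big(\Psi(z)-z\big),\qquad R'=2R-R\,A(z')\,R,
\]
each with rounding error at most $\eta^2$ in norm. Put $e=z-z^*$. Taylor's theorem gives $\Psi(z)-z=-A_*e+r$ with $\|r\|\le H\eta^2$. Before rounding,
\[
z'-z^*=(\Gamma-R)A_*e+Rr ,
\]
so after rounding $\|z'-z^*\|\le4H^2\eta^2$. Similarly, before rounding,
\[
\Gamma-R'=(\Gamma-R)A_*(\Gamma-R)+R\big(A(z')-A_*\big)R .
\]
Hence after rounding $\|\Gamma-R'\|\le(H+16H^5+1)\eta^2$. Both errors are at most $H^6\eta^2=\eta_{q+1}$.

We stop once $s2^q\ge t$, which takes $O(\log(2+t/s))$ rounds, and output the numbers $y_vz_v$. A round consists of a constant number of stages of sums, products and quotients, and polynomially many bits suffice for each. By Fact~\ref{fact:arith}, a round has depth $O(\log n)$.
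\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Let $h=\lceil\log^2n\rceil$, and first assume $K\le h$. If $t\le\log n$, Lemma~\ref{lem:online} gives the result. Otherwise, take $s=\lceil K\lambda+\log n\rceil$, so that $\log(1/\delta)=O(s)$. Lemmas~\ref{lem:online} and~\ref{lem:inverse} produce $y$ and $R$ in $\AC$ depth $O(K+\log n/\lambda)$. Lemma~\ref{lem:refine}, with accuracy $t+4$, and Fact~\ref{fact:csv} add depth $O((\log n/\lambda)\log(2+t/s))$.

Now assume $K>h$, and cut the circuit into blocks of at most $h$ layers. By the first case, a block with floating-point inputs can be evaluated to any polynomial accuracy $t'$ in depth $O(h)$. Evaluate the blocks in turn with $t'=t+4+K+K\lceil\log f\rceil$. By~\eqref{eq:lip}, the final distance is at most $Kf^K2^{1-t'}\le2^{-t-3}$. The total depth is $O(K)$.
\end{proof}

The same lemmas raise the precision of Theorem~\ref{thm:sac}.

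\begin{corollary}\label{cor:high}
For $t\le\poly\log n$, the conclusion of Theorem~\ref{thm:sac} holds for an $\SAC^1$ circuit followed by a bounded fan-in circuit of depth $O(\lambda\log n)$.
\end{corollary}

\begin{proof}
Take $s=1$, so that $\delta=1/\poly(n)$. Whenever the test~\eqref{eq:test} passes, the construction of Section~\ref{sec:sac}, run at accuracy $\log(1/\delta)$, supplies $y$ for all gates. Now apply the first part of Lemma~\ref{lem:inverse}, and then Lemma~\ref{lem:refine}.
\end{proof}

\section{Deterministic Semi-Unbounded Circuits}

Put $h=\lceil\sqrt{\log n}\rceil$ and $\delta=8^{-10(h+2)}/2$. This is the accuracy that Section~\ref{sec:refine} requires for $h$ layers with $f=2$ and $s=1$.

\begin{lemma}\label{lem:block}
Let $u$ be a floating-point vector whose nonzero entries lie in $[2^{-\poly(n)},2^{\poly(n)}]$. Define $X_0=u$ and $X_1,\dots,X_h$ by~\eqref{eq:quad}. Then an $\SAC^1$ circuit computes $X_1,\dots,X_h$ from $u$ with relative error $\delta$.
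\end{lemma}

\begin{proof}
Put $\eps=2^{-h-5}\delta=2^{-O(h)}$, and let $Q$ be the least power of two with $Q\ge N/\eps^2$.

\smallskip\noindent\textit{(1) A monotone estimator.}
Let $U_1,\dots,U_N$ be pairwise independent and uniform in $\{1,\dots,Q\}$. They can be generated from $2\log Q$ bits by an affine map over $\mathbb F_Q$. For $w\in\mathbb R^N_{\ge0}$ with sum $S>0$, put $W=\max_eQw_e/U_e$. If $\theta\ge S$, then $\Pr[Qw_e/U_e\ge\theta]=\lfloor Qw_e/\theta\rfloor/Q$. The Bonferroni inequalities give
\[
\frac S\theta-\eps^2-\frac{S^2}{2\theta^2}\le\Pr[W\ge\theta]\le\frac S\theta .
\]
Set $\theta_+=(1+4\eps)S/\eps$ and $\theta_-=S/(\eps(1+4\eps))$. Since $\eps\le1/16$,
\[
\Pr[W\ge\theta_+]\le\eps-2\eps^2,\qquad\Pr[W\ge\theta_-]\ge\eps+2\eps^2 .
\]
Apply Fact~\ref{fact:sampler} with $\alpha=\eps^2$ and $\beta=1/(8hN)$. From a seed of $O(\log n)$ bits we obtain $D=2^{O(h)}$ vectors $U^{(j)}$. Let $\est(w)$ be the $\lceil\eps D\rceil$-th largest of the $D$ numbers $\max_e\eps Qw_e/U_e^{(j)}$.

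Except with probability $2\beta$, fewer than $\eps D$ of the sampled values of $W$ reach $\theta_+$, and more than $\eps D$ reach $\theta_-$. In that case $\dist(\est(w),S)\le\log(1+4\eps)\le6\eps$. The same bound is trivial when $S=0$. For every seed, $\est$ is monotone and homogeneous of degree one. Hence $\dist(\est(w),\est(w'))\le\dist(w,w')$.

\smallskip\noindent\textit{(2) One seed for all layers.}
Call a seed \emph{good} if $\est$ is within distance $6\eps$ of the sum for each of the at most $hN$ vectors of exact summands in~\eqref{eq:quad}. These vectors do not depend on the seed, so at least $3/4$ of the seeds are good.

Round the entries of $u$ and the multipliers $\eps Q/U_e^{(j)}$ to integer powers of $2^\eps$, within distance $\eps$. Evaluate the $h$ layers with every sum replaced by $\est$, using the rounded multipliers. For a good seed, the distance $d_k$ from $X_k$ satisfies $d_0\le\eps$ and $d_k\le2d_{k-1}+7\eps$. Thus $d_k\le2^{h+3}\eps=\delta/4$.

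\smallskip\noindent\textit{(3) The circuit.}
All exponents to base $2^\eps$ are polynomially bounded, so we encode them by threshold bits as in Section~\ref{sec:sac}. Each maximum of products then has constant depth. An order statistic becomes a threshold function of $D$ bits. This has monotone semi-unbounded depth $O(\log D)=O(h)$, by recursively guessing how the count splits between two halves. The $h$ layers have total depth $O(h^2)=O(\log n)$.

Run all of the polynomially many seeds in parallel. For each gate, take the median of the results and convert it to floating point within distance $\delta/4$. The initial rounding and these last steps are logspace computable, so Fact~\ref{fact:rail} gives an $\SAC^1$ circuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Pad $K=O(\log n)$ to a multiple of $h$, and process $h$ layers at a time. At the start of each block, reset the constant gates to their exact values, so that the layered circuit and its quadratic form agree.

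Lemma~\ref{lem:block} supplies $y$ for the block. Lemmas~\ref{lem:inverse} and~\ref{lem:refine} then compute the block's outputs from its inputs within distance $2^{-(t+2K+3)}$, in bounded fan-in depth $O(\lambda\log n)$. By~\eqref{eq:lip}, the accumulated distance never exceeds $K2^K2^{-(t+2K+3)}\le2^{-t-3}$. In particular, the inputs of every block lie in the range that Lemma~\ref{lem:block} requires.

We compose $K/h$ two-rail circuits of depth $O(\lambda\log n)$, with the same word lengths in every block. The total depth is $O(\lambda\log^{3/2}n)$.
\end{proof}

\section{Consequences and Lower Bounds}

\subsection{Probabilistic Computation}

Let $\mathcal M$ be a polynomial-time logspace probabilistic $\mathsf{AuxPDM}$ with read-once randomness, padded so that it reads exactly $T(n)$ random bits. By~\cite{Vin91}, its number of accepting random strings is a function $F\in\Ls\text{-}\#\SAC^1$; see \cite[Section~4]{CHW26a}. Its acceptance probability is $2^{-T(n)}F(x)$, and this scaling only shifts the exponent. So all of our upper bounds hold for that probability. Taking $t=3$ and comparing with $1/2$ gives the following statement for the bounded-error class $\mathsf{BPAuxPDM}$.

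\begin{corollary}
Every language in $\mathsf{BPAuxPDM}$ has $\Ls$-uniform polynomial-size semi-unbounded circuits of depth $O(\lambda\log^{3/2}n)$. Both the language and its complement are in $\mathsf{NTISP}(\poly(n),O(\log^3n))$.
\end{corollary}

Cheng and Wu~\cite{CWu26} give a deterministic simulation in polynomial time and polylogarithmic space when the timing of the stack operations does not depend on the random bits. Our simulation is nondeterministic, but it needs no such restriction.

\subsection{Tightness}

\begin{proposition}\label{prop:lower}
For polynomial-size $\AC$ circuits, even nonuniform ones, the following hold.
\begin{enumerate}
\item For $t\le\log n$, computing a $t$-approximation of a single sum gate can require depth $\Omega(t/\lambda)$.
\item For $f\le n$, computing a $2$-approximation of a depth-two circuit of product fan-in $f$ can require depth $\Omega(\log f/\lambda)$.
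\end{enumerate}
\end{proposition}

\begin{proof}
By H\aa stad~\cite{Has86}, depth-$D$ circuits for the parity of $m$ bits have size $2^{\Omega(m^{1/(D-1)})}$. Size $\poly(n)$ therefore forces $D=\Omega(\log m/\lambda)$.

For item 1, let $F$ be the sum of $m=2^{t-1}$ input bits. Then $\lceil\widetilde F\rceil=F$. For item 2, let $F=\prod_{i\le f}(1+x_i)$. Then $F$ is the least power of two that is at least $\widetilde F$, and $\log F=\sum_{i\le f}x_i$. In both cases, constant additional depth recovers the parity from $\widetilde F$.
\end{proof}

\end{document}
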